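\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Systems of relations, Whitehead groups, and the Linnell skew field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calu}{\mathcal{U}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\begin{abstract}
  Let $G$ be a torsionfree group in Linnell's class $\calc$ and let $\cald(G)$ be its
  Linnell skew field. We give a short proof of the theorem of Linnell and L\"uck that the
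  weak $K_1$-group $K_1^w(\IZ G)$ is isomorphic to $K_1(\cald(G))$, and hence to the
  abelianization of $\cald(G)^{\times}$. The inverse map is written down directly from a
  matrix version of the existence of common denominators. Universal localization,
  Malcolmson's criterion, free ideal rings and the theorems of Hughes and Lewin are
  replaced by one matrix identity and a dimension inequality for free groups.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The universal $L^2$-torsion of Friedl and L\"uck~\cite{FL} lies in the quotient $\Wh^w(G)$
of the \emph{weak $K_1$-group} $K_1^w(\IZ G)$ by the classes of the units $\pm g$.  The
abelian group $K_1^w(\IZ G)$ has a generator $[A]$ for each square matrix $A$ over $\IZ G$
which acts on $L^2(G)^n$ as a \emph{weak isomorphism}, that is, injectively and with dense
image. Its defining relations are
\begin{equation}\label{eq:relations}
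  [AB] = [A] + [B], \qquad
  \left[\begin{pmatrix} A & \ast \\ 0 & B \end{pmatrix}\right] = [A] + [B].
\end{equation}

Write $\calu(G)$ for the algebra of operators affiliated to the group von Neumann algebra,
and $\cald(G) = \cald(G;\IQ)$ for the division closure of $\IQ G$ in $\calu(G)$, see
Subsection~\ref{subsec:review_U}.  Linnell's class $\calc$ is the closure of the class of
free groups under directed unions and under extensions with elementary amenable quotient.
We give a new proof of the following result of Linnell and L\"uck~\cite[Theorem~0.1]{LL}.

\begin{theorem}[The weak $K_1$-group for groups in $\calc$]\label{the:main}
  For every torsionfree group $G \in \calc$ the ring $\cald(G)$ is a skew field, and the
  inclusion $\IZ G \subseteq \cald(G)$ and the Dieudonn\'e determinant induce isomorphisms
  \[
    K_1^w(\IZ G) \xrightarrow{\cong} K_1(\cald(G)) \xrightarrow{\cong}
    \cald(G)^{\times}/[\cald(G)^{\times},\cald(G)^{\times}].
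  \]
\end{theorem}

That $\cald(G)$ is a skew field is Linnell's earlier theorem on the Atiyah
Conjecture~\cite{Linnell}, and the second isomorphism is due to Dieudonn\'e.  Both are
quoted in~\cite{LL}, and we quote them too. The work lies in the first isomorphism, for
which we need in addition only textbook facts about Ore localization, amenability and group
von Neumann algebras.

The only previous proof known to us is the one in~\cite{LL}, and it has two parts. The first
computes $K_1$ of a universal localization by a long matrix calculation resting on
Malcolmson's criterion. The second identifies $\cald(G)$ with a universal localization of
$\IQ G$. It uses Cohn's universal field of fractions of a free ideal ring, the theorems of
Hughes and Lewin on Hughes-free skew fields, and iterated localizations of crossed products.

We work inside $\cald(G)$ instead. We show that every finite subset of $\cald(G)$ lies in a
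left $\IQ G$-submodule presented by $k$ generators and $k-1$ independent relations, for some
$k$. This is called property (CS) below. For $k = 1$ it is the existence of a common
denominator, and it leads to the first isomorphism almost as quickly as the Ore condition
would (Section~\ref{sec:systems}). It passes to directed unions and amenable extensions in a
few lines, because the relations need not be changed at all. For the free group on
$t_1, \ldots, t_d$ it comes from the inequality
\[
  \dim_{\IQ}(E + t_1E + \cdots + t_dE) > d \cdot \dim_{\IQ}(E)
\]
for non-zero finite-dimensional $\IQ$-subspaces $E$ of $\calu(G)$, which we deduce from the
fact that a tree carries no non-zero summable flow (Section~\ref{sec:groups}).  The
intermediate results of~\cite{LL} concern more general rings and a larger class of groups
than Theorem~\ref{the:main} does. We neither use nor reprove them.

Several ideas come from earlier work. Describing an element of a skew field by a numerator
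and a denominator matrix is Cohn's form of Cramer's rule~\cite[Chapter~7]{Cohn85}. It was
applied to $K_1$ of universal fields of fractions by Cohn~\cite{Cohn82} and
R\'ev\'esz~\cite{Revesz}.  The first half of the proof of Lemma~\ref{lem:tree} adapts the
argument of Mai, Speicher and Yin~\cite[Sections~3 and~6]{MSY}, who pair the kernel of a
linear matrix with its cokernel. The Cayley tree already enters~\cite{Linnell}, through
Connes's Fredholm module. The second half of that proof is the Galois descent familiar from
Harder--Narasimhan filtrations. Submodularity is used as in the isoperimetric method of
additive combinatorics, compare~\cite{BSZ}. The F{\o}lner argument for the Ore condition is
Tamari's~\cite{Tamari}, and it is also used in~\cite{LL}.

\tableofcontents


\section{Systems of relations}\label{sec:systems}

In this section $R$ is a subring of a skew field $D$.

\subsection{Review of $K_1$-groups}\label{subsec:review_K}

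Let $K_1(R \subseteq D)$ be the abelian group generated by the square matrices over $R$ which
are invertible over $D$, subject to the relations~\eqref{eq:relations}.  There is an obvious
homomorphism
\[
  \omega \colon K_1(R \subseteq D) \to K_1(D).
\]
Conjugation by a permutation matrix shows that the second relation holds for lower block
triangular matrices as well. Identity matrices, and hence elementary matrices over $R$, have
class zero. So elementary row and column operations over $R$ preserve the class of a matrix.
Three such operations replace a pair of rows $(r,r')$ by $(r',-r)$, and likewise for columns.
In particular a permutation of the columns changes the class by a multiple of $[(-1)]$.

By Dieudonn\'e's theorem, see~\cite[Corollary~43 on page~133]{Silvester}, the homomorphism
\begin{equation}\label{eq:Dieudonne}
  D^{\times}/[D^{\times},D^{\times}] \to K_1(D), \quad x \mapsto [(x)]
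\end{equation}
is bijective. Its inverse is the Dieudonn\'e determinant.

\subsection{The property (CS)}

\begin{definition}[Complete systems and property (CS)]\label{def:CS}
  A \emph{system} $(Q,v)$ consists of a non-zero column $v \in D^k$, for some $k \ge 1$, and
  a matrix $Q \in M_{k-1,k}(R)$ of rank $k-1$ over $D$ with $Qv = 0$. Put
  \[
    \langle v \rangle_R = \{av \mid a \in M_{1,k}(R)\} \subseteq D.
  \]
  The system is \emph{complete} if every row $a \in M_{1,k}(R)$ with $av = 0$ is a left
  $R$-linear combination of the rows of $Q$.  The inclusion $R \subseteq D$ has
  \emph{property (CS)} if every finite subset of $D$ lies in $\langle v \rangle_R$ for some
  complete system $(Q,v)$.
\end{definition}

For $k=1$ the matrix $Q$ is empty. If $(Q,v)$ is a (complete) system and $s \in D^{\times}$,
then $(Q,vs)$ is a (complete) system. The kernel of $Q$ on $D^k$ is $vD$. So for a row
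$a \in M_{1,k}(R)$ the square matrix $\binom{Q}{a}$ is invertible over $D$ if and only if
$av \neq 0$. In this case we denote its class in $K_1(R \subseteq D)$ by $[Q;a]$.

\begin{lemma}\label{lem:exchange}
  Let $(Q,v)$ be a system, let $(Q',v')$ be a complete system, and suppose that $v = Yv'$ for
  a matrix $Y$ over $R$. Let $a$ and $b$ be rows over $R$ with $av \neq 0$ and $bv \neq 0$.

  Then $[Q;a] - [Q;b] = [Q';aY] - [Q';bY]$.
\end{lemma}
\begin{proof}
  Since $QYv' = 0$, completeness gives $QY = PQ'$ for a matrix $P$ over $R$. Consider
  \[
    \begin{pmatrix} Q & 0 \\ a & 0 \\ 0 & Q' \\ b & bY \end{pmatrix}
    \leadsto
    \begin{pmatrix} Q & -PQ' \\ a & -aY \\ 0 & Q' \\ b & 0 \end{pmatrix}
    \leadsto
    \begin{pmatrix} Q & 0 \\ b & 0 \\ 0 & Q' \\ -a & aY \end{pmatrix}.
  \]
  The first step subtracts the first block column, multiplied by $Y$, from the second.  The
  second step adds $P$ times the third block row to the first and replaces the two single
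  rows $(r,r')$ by $(r',-r)$. The outer matrices therefore have the same class. They are block
  triangular, so $[Q;a] + [Q';bY] = [Q;b] + [Q';aY]$.
\end{proof}

\subsection{$K_1$ of inclusions with property (CS)}

\begin{theorem}[$K_1(R \subseteq D)$ and $K_1(D)$]\label{the:K_1}
  If $R \subseteq D$ has property (CS), then $\omega \colon K_1(R \subseteq D) \to K_1(D)$ is
  bijective.
\end{theorem}
\begin{proof}
  Given $x,y \in D^{\times}$, use (CS) to choose a system $(Q,v)$, complete or not, and rows
  $a,b$ over $R$ with $av = x$ and $bv = y$. Put
  \[
    \Delta(x,y) = [Q;a] - [Q;b].
  \]
  To compare two choices, take a complete system $(Q',v')$ such that $\langle v' \rangle_R$
  contains the entries of both chosen columns. By Lemma~\ref{lem:exchange} both choices give
  an element of the form $[Q';a'] - [Q';b']$ with $a'v' = x$ and $b'v' = y$.  By completeness
  these equations determine $a'$ and $b'$ up to left $R$-linear combinations of the rows of
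  $Q'$, which do not affect the classes. So $\Delta(x,y)$ is well-defined.

  Using one system for $x$, $y$ and $z$, we get $\Delta(x,z) = \Delta(x,y) + \Delta(y,z)$.
  Replacing $v$ by $vs$, we get $\Delta(xs,ys) = \Delta(x,y)$ for $s \in D^{\times}$.  Hence
  $\delta(x) := \Delta(x,1)$ satisfies
  \[
    \delta(xy) = \Delta(xy,y) + \Delta(y,1) = \delta(x) + \delta(y),
  \]
  and we obtain homomorphisms
  \[
    D^{\times}/[D^{\times},D^{\times}] \xrightarrow{\delta} K_1(R \subseteq D)
    \xrightarrow{\omega} K_1(D).
  \]
  It suffices to show that their composite is the isomorphism~\eqref{eq:Dieudonne} and that
  $\delta$ is surjective.

  Let $(Q,v)$ be a system with $av = x$ and $bv = 1$. Choose an invertible matrix $C$ over $D$
  with last column $v$, and write $QC = (B \;\; 0)$. Then
  \[
    \begin{pmatrix} Q \\ a \end{pmatrix} C = \begin{pmatrix} B & 0 \\ \ast & x \end{pmatrix},
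    \qquad
    \begin{pmatrix} Q \\ b \end{pmatrix} C = \begin{pmatrix} B & 0 \\ \ast & 1 \end{pmatrix},
  \]
  and therefore $\omega(\delta(x)) = [(x)]$.

  Finally we show by induction on the size $n$ of $A$ that each generator $[A]$ lies in the
  image of $\delta$. The system with $k = 1$ and $v = 1$ gives $[(a)] = \delta(a)$ for non-zero
  $a \in R$. This covers $n = 1$, and in particular $[(-1)]$.  For $n \ge 2$ write
  $A = \binom{Q}{a}$, where $a$ is the last row, and choose $v \neq 0$ in $D^n$ with $Qv = 0$.
  Then $(Q,v)$ is a system and $av \neq 0$. Choose $j$ with $v_j \neq 0$ and let $b$ be the
  $j$-th unit row. We have
  \[
    [A] - [Q;b] = \Delta(av,v_j) = \delta(av) - \delta(v_j).
  \]
  Moving the $j$-th column of $\binom{Q}{b}$ to the end yields a matrix
  $\left(\begin{smallmatrix} A' & \ast \\ 0 & 1 \end{smallmatrix}\right)$ with $A'$ of size
  $n-1$.  So $[Q;b]$ differs from $[A']$ by a multiple of $[(-1)]$, and the induction
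  hypothesis applies.
\end{proof}


\section{Groups with property (CS)}\label{sec:groups}

\subsection{Review of affiliated operators and of Linnell's theorem}\label{subsec:review_U}

We realize the group von Neumann algebra $\caln(G)$ as the algebra of bounded operators on
$L^2(G)$ commuting with right translations, so that $\IC G \subseteq \caln(G)$ acts by left
multiplication. Evaluation at the unit element of $G$ embeds $\caln(G)$ into $L^2(G)$ as a
left $\IC G$-module. The algebra $\calu(G)$ is the left and right Ore localization of
$\caln(G)$ at its non-zero-divisors, and it is von Neumann regular,
see~\cite[Theorem~8.22]{Lueck}. Thus finitely many elements of $\calu(G)$ can be moved into
$\caln(G)$ by multiplying them, on either side, by one unit of $\calu(G)$.  The
\emph{division closure} of a subring of $\calu(G)$ is the smallest subring containing it which
is closed under taking those inverses that exist in $\calu(G)$.

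A closed subspace of $L^2(G)^n$ invariant under right translations has a von Neumann dimension
$\dim_{\caln(G)}$, see~\cite[Theorem~1.12]{Lueck}. The whole space has dimension $n$, and a
proper inclusion of such subspaces strictly increases the dimension. For a bounded equivariant
operator, the dimensions of the kernel and of the closure of the image add up to the dimension
of the source.

From~\cite[Theorem~1.5]{Linnell} we use only the following statement, see
also~\cite[Theorem~10.19 and Lemma~10.39]{Lueck}.

\begin{theorem}[Linnell's theorem]\label{the:Linnell}
  If $G \in \calc$ is torsionfree, then the division closure of $\IC G$ in $\calu(G)$ is a skew
  field.
\end{theorem}

For such $G$ every non-zero element of the subring $\cald(G)$ is invertible in $\calu(G)$, so
$\cald(G)$ is a skew field too.

\begin{definition}[Property (CS) for groups]
  A group $G$ has \emph{property (CS)} if $\cald(G)$ is a skew field and the inclusion
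  $\IQ G \subseteq \cald(G)$ has property (CS).
\end{definition}

\subsection{Free groups}

Let $F$ be the free group on $t_1, \ldots, t_d$, and put $t_0 = 1$.  For a finite-dimensional
$\IQ$-subspace $E$ of a left $\IQ F$-module define
\begin{align*}
  \Rel(E) &= \{(e_0, \ldots, e_d) \in E^{d+1} \mid t_0e_0 + \cdots + t_de_d = 0\};\\
  \chi(E) &= \dim_{\IQ}(E) - \dim_{\IQ}(\Rel(E)).
\end{align*}
Choose a basis of $E$ and write it as a column $v$ of length $k$. A basis of $\Rel(E)$, with $m$
elements, then gives matrices $Q_0, \ldots, Q_d \in M_{m,k}(\IQ)$ such that the block matrix
$(Q_0 \; \cdots \; Q_d)$ has rank $m$ and
\[
  Q := Q_0t_0 + \cdots + Q_dt_d \in M_{m,k}(\IQ F)
\]
satisfies $Qv = 0$. We call $Q$ a \emph{relation matrix} of $E$.  The next lemma is a linear
analogue of the fact that a non-empty finite forest has more vertices than edges.

\begin{lemma}\label{lem:tree}
  Let $E \subseteq \calu(F)$ be a non-zero finite-dimensional $\IQ$-subspace with relation
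  matrix $Q$.

  Then $\chi(E) \ge 1$, and the rows of $Q$ are left linearly independent over $\calu(F)$.
\end{lemma}
\begin{proof}
  After multiplying $E$ and $v$ on the right by a unit, which does not affect $Q$, we may assume
  $E \subseteq \caln(F) \subseteq L^2(F)$.  For a complex subspace $W \subseteq \IC^k$ put
  $W^+ = \sum_{i=0}^d Q_iW \subseteq \IC^m$, and let $L^2(F;W)$ be the space of square summable
  functions $F \to W$. The matrix $Q$ maps $L^2(F;W)$ to $L^2(F;W^+)$ by
  \[
    (Q\xi)(g) = \sum_{i=0}^d Q_i\,\xi(t_i^{-1}g).
  \]
  Let $K$ be the kernel of $Q$ on $L^2(F;\IC^k) = L^2(F)^k$. It contains $v \neq 0$. Since $K$
  is invariant under right translations, the subspace
  $V = \{\xi(g) \mid \xi \in K\}$ of $\IC^k$ does not depend on $g \in F$. In particular
  $K \subseteq L^2(F;V)$.

  We first show that $Q \colon L^2(F;V) \to L^2(F;V^+)$ has dense image. Suppose that
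  $\eta \in L^2(F;V^+)$ is orthogonal to the image. For $\xi \in K$ put
  \[
    f_i(g) = \langle Q_i\,\xi(g), \eta(t_ig) \rangle, \qquad g \in F, \; 0 \le i \le d.
  \]
  These functions are summable by the Cauchy--Schwarz inequality. For each $g \in F$ we have
  \begin{equation}\label{eq:flow}
    \sum_{i=0}^d f_i(g) = 0, \qquad \sum_{i=0}^d f_i(t_i^{-1}g) = 0.
  \end{equation}
  Indeed, the first sum is $\langle Q\xi_g, \eta\rangle$, where $\xi_g \in L^2(F;V)$ has the
  value $\xi(g)$ at $g$ and vanishes elsewhere, and the second sum is
  $\langle (Q\xi)(g), \eta(g) \rangle$.  For $i \ge 1$ regard $f_i(g)$ as a flow along the edge
  from $g$ to $t_ig$ of the Cayley tree of $F$. By~\eqref{eq:flow} the outflow and the inflow at
  $g$ are both equal to $-f_0(g)$. Delete one edge, and sum outflow minus inflow over the
  vertices of one of the two components. The sum converges absolutely and all other edges
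  cancel, so the flow along the deleted edge is zero. Hence $f_i = 0$ for $i \ge 1$, and
  by~\eqref{eq:flow} also for $i = 0$.  As $\xi(g)$ can be any vector of $V$, we get
  $\eta(t_ig) \perp Q_iV$ for all $i$ and $g$.  So every value of $\eta$ is orthogonal to $V^+$,
  and $\eta = 0$. This proves density, and hence
  \[
    \dim_{\caln(F)}(K) = \dim_{\IC}(V) - \dim_{\IC}(V^+).
  \]

  Next we show $V = \IC^k$. Let $\sigma$ be a field automorphism of $\IC$, acting coordinatewise
  on $\IC^k$ and $\IC^m$. Since the $Q_i$ are rational, $(\sigma V)^+ = \sigma(V^+)$. So the
  kernel of $Q \colon L^2(F;\sigma V) \to L^2(F;(\sigma V)^+)$ has dimension at least
  $\dim_{\IC}(V) - \dim_{\IC}(V^+)$. This kernel lies in $K$ and must therefore equal $K$.  We
  conclude $V \subseteq \sigma V$, and thus $V = \sigma V$.  The reduced echelon basis of $V$ is
  then fixed by all automorphisms of $\IC$, so it is rational, and $V$ is the common kernel of a
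  set of rational rows. Each of these rows annihilates $v \in L^2(F;V)$, and is zero because the
  entries of $v$ are linearly independent over $\IQ$. Hence $V = \IC^k$.

  Since $(Q_0 \; \cdots \; Q_d)$ has rank $m$, it follows that $V^+ = \IC^m$. Therefore the integer
  $\chi(E) = k - m = \dim_{\caln(F)}(K)$ is positive, and $Q \colon L^2(F)^k \to L^2(F)^m$ has
  dense image.  Finally let $u$ be a row over $\calu(F)$ with $uQ = 0$. After multiplying it on
  the left by a unit, we may assume that $u$ is a bounded operator $L^2(F)^m \to L^2(F)$. It
  vanishes on the image of $Q$, so $u = 0$.
\end{proof}

\begin{lemma}\label{lem:free}
  The finitely generated free group $F$ has property (CS).
\end{lemma}
\begin{proof}
  The ring $\cald(F)$ is a skew field by Theorem~\ref{the:Linnell}.  Call a finite-dimensional
  $\IQ$-subspace $E \subseteq \cald(F)$ \emph{tight} if $\chi(E) = 1$.  For such $E$ a relation
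  matrix $Q$ and the corresponding basis $v$ form a system by Lemma~\ref{lem:tree}, and
  $E \subseteq \langle v \rangle_{\IQ F}$. So it suffices to prove the following two claims.

  \smallskip\noindent
  \emph{Every finite subset of $\cald(F)$ lies in a tight subspace.}
  For any two subspaces we have $\Rel(E) \cap \Rel(E') = \Rel(E \cap E')$ and
  $\Rel(E) + \Rel(E') \subseteq \Rel(E + E')$, and hence
  \[
    \chi(E + E') + \chi(E \cap E') \le \chi(E) + \chi(E').
  \]
  By Lemma~\ref{lem:tree} the sum of two tight subspaces with non-zero intersection is therefore
  tight. So the tight subspaces containing $1$ form a directed family, and their union $D'$ is a
  $\IQ$-subspace of $\cald(F)$. The subspaces $\IQ$ and $\IQ + \IQ t_i$ belong to this family,
  the latter because of the relation $t_i \cdot 1 - t_0 \cdot t_i = 0$.  Right multiplication by
  a unit preserves tightness. Consider non-zero elements $x \in E$ and $y \in E'$, where $E$ and
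  $E'$ belong to the family.  Then $Ex^{-1}$ is tight and contains $1$ and $x^{-1}$.  Since
  $y \in Ey \cap E'$, the subspace $Ey + E'$ is tight, and it contains $1$ and $xy$.  Thus $D'$ is
  a skew subfield containing $\IQ F$, so $D' = \cald(F)$. The claim follows.

  \smallskip\noindent
  \emph{The system $(Q,v)$ of a tight subspace is complete.}
  Let $N$ be the quotient of the left $\IQ F$-module $M_{1,k}(\IQ F)$ by the submodule generated
  by the rows of $Q$. We have to show that $\pi \colon N \to \cald(F)$, $a \mapsto av$, is
  injective.  Call a non-zero finite-dimensional $\IQ$-subspace $B \subseteq N$ \emph{good} if
  $\chi(B) \le 1$ and $\pi$ is injective on $B$. The image $B_0$ of $M_{1,k}(\IQ)$ in $N$ is
  good, since the entries of $v$ are linearly independent over $\IQ$ and the rows of $Q$ give
  $k-1$ independent elements of $\Rel(B_0)$. If $B$ is good, then
  $\chi(B) \le 1 \le \chi(\pi B)$ by Lemma~\ref{lem:tree}, so the injection
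  $\Rel(B) \to \Rel(\pi B)$ is bijective.

  Let $B$ be good, let $e \in B$, and suppose that $e' = t_i^{\pm 1}e$ is not in $B$. We show that
  $B' = B + \IQ e'$ is good. The equation $t_ie - e' = 0$, respectively $t_ie' - e = 0$, is an
  element of $\Rel(B')$ outside $\Rel(B)$. Hence $\chi(B') \le 1$.  If $\pi$ were not injective on
  $B'$, there would be $e'' \in B$ with $\pi(e'') = t_i^{\pm 1}\pi(e)$. In the same way this
  equation is an element of $\Rel(\pi B)$. It comes from $\Rel(B)$, which means
  $e'' = t_i^{\pm 1}e = e'$, contrary to $e' \notin B$.

  Since $B_0$ generates $N$, each element of $N$ lies in a subspace obtained from $B_0$ by
  finitely many such steps. So $\pi$ is injective.
\end{proof}

\subsection{Directed unions and amenable extensions}

\begin{lemma}\label{lem:subgroup}
  Let $H$ be a subgroup of $G$, and let $T$ be a set of representatives of the cosets $gH$.
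  Suppose that $\cald(G)$ is a skew field. Then:
  \begin{enumerate}
  \item\label{lem:subgroup:field} $\cald(H)$ is the skew subfield of $\cald(G)$ generated by
    $\IQ H$;
  \item\label{lem:subgroup:direct} The sum $\sum_{g \in T} g\,\cald(H)$ is direct;
  \item\label{lem:subgroup:system} A complete system for $\IQ H \subseteq \cald(H)$ is also a
    complete system for $\IQ G \subseteq \cald(G)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  \eqref{lem:subgroup:field} For each $x$ in the regular subring $\calu(H)$ of $\calu(G)$ there
  is $y \in \calu(H)$ with $xyx = x$. If $x$ is invertible in $\calu(G)$, then $x^{-1} = y$.  So
  the division closures of $\IQ H$ in $\calu(H)$ and in $\calu(G)$ agree, which gives the claim.
  \\[1mm]
  \eqref{lem:subgroup:direct} Consider a finite sum $\sum_{g \in T} gx_g = 0$ with
  $x_g \in \calu(H)$. After right multiplication by a unit of $\calu(H)$ all $x_g$ lie in
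  $\caln(H) \subseteq L^2(H)$. The summands are then supported on the disjoint cosets $gH$, so
  they vanish.
  \\[1mm]
  \eqref{lem:subgroup:system} Let $(Q,v)$ be the system. The rank of $Q$ does not change when
  the skew field is enlarged.  Write a row $a$ over $\IQ G$ as $\sum_{g \in T} ga_g$ with rows
  $a_g$ over $\IQ H$. If $av = 0$, then $a_gv = 0$ for all $g$ by
  assertion~\eqref{lem:subgroup:direct}. So each $a_g$, and hence $a$, is a left linear
  combination of the rows of $Q$.
\end{proof}

\begin{lemma}\label{lem:inheritance}
  Let $G$ be a group for which $\cald(G)$ is a skew field. Suppose that one of the following holds:
  \begin{enumerate}
  \item\label{lem:inheritance:union} $G$ is a directed union of subgroups $G_i$ with property (CS);
  \item\label{lem:inheritance:amenable} $G$ has a normal subgroup $H$ with property (CS) such that
    $G/H$ is amenable.
  \end{enumerate}
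  Then $G$ has property (CS).
\end{lemma}
\begin{proof}
  \eqref{lem:inheritance:union} By Lemma~\ref{lem:subgroup}~\eqref{lem:subgroup:field} the skew
  field $\cald(G)$ is the directed union of the $\cald(G_i)$. A finite subset lies in one of
  them, and Lemma~\ref{lem:subgroup}~\eqref{lem:subgroup:system} applies.
  \\[1mm]
  \eqref{lem:inheritance:amenable} By Lemma~\ref{lem:subgroup} conjugation with elements of $G$
  preserves $\cald(H)$, and $S = \bigoplus_{gH \in G/H} g\,\cald(H)$ is a subring of $\cald(G)$
  containing $\IQ G$.  For a finite set $\Phi \subseteq G/H$ let $S_{\Phi}$ be the sum of the
  summands indexed by $\Phi$. It is a right $\cald(H)$-vector space of dimension $|\Phi|$.  Given
  non-zero $x,y \in S$, choose a finite set $\Psi$ with $x,y \in S_{\Psi}$.  F{\o}lner's condition
  provides a finite set $\Phi$ with $|\Psi\Phi| < 2|\Phi|$. The subspaces $xS_{\Phi}$ and
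  $yS_{\Phi}$ of $S_{\Psi\Phi}$ both have dimension $|\Phi|$, so they intersect non-trivially.
  Hence $S$ is a right Ore domain, and its skew field of right fractions is $\cald(G)$.

  Now let $X \subseteq \cald(G)$ be finite. Choose a common denominator, that is, a non-zero
  $s \in S$ with $Xs \subseteq S$. Write the elements of $Xs$ as finite sums $\sum_g gx_g$ with
  $x_g \in \cald(H)$, and choose a complete system $(Q,v)$ for $\IQ H \subseteq \cald(H)$ such
  that $\langle v \rangle_{\IQ H}$ contains all the $x_g$ that occur. Then
  $X \subseteq \langle vs^{-1} \rangle_{\IQ G}$, and $(Q,vs^{-1})$ is a complete system for
  $\IQ G \subseteq \cald(G)$ by Lemma~\ref{lem:subgroup}~\eqref{lem:subgroup:system}.
\end{proof}

\begin{theorem}[Property (CS) for the class $\calc$]\label{the:CS}
  Every torsionfree group in $\calc$ has property (CS).
\end{theorem}
\begin{proof}
  Consider the class of all groups $G$ satisfying the implication: if $\cald(G)$ is a skew field,
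  then $G$ has property (CS). It contains the finitely generated free groups by
  Lemma~\ref{lem:free}. It is closed under directed unions and under extensions with amenable
  quotient by Lemma~\ref{lem:subgroup}~\eqref{lem:subgroup:field} and Lemma~\ref{lem:inheritance}.
  So it contains all free groups, and then all of $\calc$. The assertion now follows from
  Theorem~\ref{the:Linnell}.
\end{proof}


\section{Proof of Theorem~\ref{the:main}}\label{sec:proof}

It remains to pass from rational to integral coefficients.

\begin{lemma}\label{lem:integral}
  If $\cald(G)$ is a skew field, then $[A] \mapsto [A]$ defines an isomorphism
  \[
    K_1^w(\IZ G) \xrightarrow{\cong} K_1(\IQ G \subseteq \cald(G)).
  \]
\end{lemma}
\begin{proof}
  The weak isomorphisms among the square matrices over $\IZ G$ are exactly those which are
  invertible over $\calu(G)$, see~\cite[Theorem~6.24 and Theorem~8.22~(5)]{Lueck}. (Taking
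  adjoints shows that it does not matter whether a matrix acts on rows from the right or on
  columns from the left.)  A square matrix over the skew field $\cald(G)$ is either invertible or
  annihilates a non-zero column. So it is invertible over $\calu(G)$ if and only if it is
  invertible over $\cald(G)$. Hence $K_1^w(\IZ G) = K_1(\IZ G \subseteq \cald(G))$.

  Let $A \in M_{n,n}(\IQ G)$ be invertible over $\cald(G)$. Choose an integer $r \ge 1$ such that
  $rA$ has entries in $\IZ G$, and assign to $A$ the element $[rA] - n \cdot [(r)]$ of
  $K_1^w(\IZ G)$. It does not change when $r$ is replaced by a multiple, so it is independent of
  $r$.  This assignment respects both relations~\eqref{eq:relations} and is inverse to the map in
  the statement.
\end{proof}

\begin{remark}[Projective modules]
  In~\cite[Definition~3.1]{LL} the group $K_1^w(\IZ G)$ is also described by endomorphisms
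  $f \colon P \to P$ of finitely generated projective modules which become invertible over
  $\cald(G)$, with relations for composites and for short exact sequences. This is the same
  group. Namely, choose $P'$ such that $P \oplus P'$ is finitely generated free, and send $[f]$ to
  the class of a matrix of $f \oplus \operatorname{id}_{P'}$. Any two such matrices become
  conjugate after adding identity blocks. The relations are respected because short exact
  sequences of projective modules split, and the resulting map is inverse to the obvious one.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{the:main}]
  By Theorem~\ref{the:Linnell} the ring $\cald(G)$ is a skew field, and by Theorem~\ref{the:CS}
  the inclusion $\IQ G \subseteq \cald(G)$ has property (CS). Lemma~\ref{lem:integral} and
  Theorem~\ref{the:K_1} show that both maps
  \[
    K_1^w(\IZ G) \to K_1(\IQ G \subseteq \cald(G)) \xrightarrow{\omega} K_1(\cald(G))
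  \]
  are bijective. The second isomorphism in Theorem~\ref{the:main} is the inverse
  of~\eqref{eq:Dieudonne}.
\end{proof}


\begin{thebibliography}{99}

\bibitem{BSZ}
C.~Bachoc, O.~Serra, and G.~Z\'emor.
\newblock Revisiting Kneser's theorem for field extensions.
\newblock {\em Combinatorica}, 38:759--777, 2018.

\bibitem{Cohn82}
P.~M. Cohn.
\newblock The divisor group of a fir.
\newblock {\em Publ. Sec. Mat. Univ. Aut\`onoma Barcelona}, 26(1), 1982.

\bibitem{Cohn85}
P.~M. Cohn.
\newblock {\em Free rings and their relations}.
\newblock Academic Press, London, second edition, 1985.

\bibitem{FL}
S.~Friedl and W.~L\"uck.
\newblock Universal $L^2$-torsion, polytopes and applications to $3$-manifolds.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 114:1114--1151, 2017.

\bibitem{Linnell}
P.~A. Linnell.
\newblock Division rings and group von Neumann algebras.
\newblock {\em Forum Math.}, 5:561--576, 1993.

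\bibitem{Lueck}
W.~L\"uck.
\newblock {\em $L^2$-invariants: theory and applications to geometry and $K$-theory}.
\newblock Springer-Verlag, Berlin, 2002.

\bibitem{LL}
W.~L\"uck and P.~Linnell.
\newblock Localization, Whitehead groups and the Atiyah conjecture.
\newblock {\em Ann. K-Theory}, 3(1):33--53, 2018. arXiv:1602.06906.

\bibitem{MSY}
T.~Mai, R.~Speicher, and S.~Yin.
\newblock The free field: realization via unbounded operators and Atiyah property.
\newblock arXiv:1905.08187, 2019.

\bibitem{Revesz}
G.~R\'ev\'esz.
\newblock On the abelianized multiplicative group of universal fields of fractions.
\newblock {\em J. Pure Appl. Algebra}, 27:277--297, 1983.

\bibitem{Silvester}
J.~R. Silvester.
\newblock {\em Introduction to algebraic $K$-theory}.
\newblock Chapman \& Hall, London, 1981.

\bibitem{Tamari}
D.~Tamari.
\newblock A refined classification of semi-groups leading to generalized polynomial rings with a
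generalized degree concept.
\newblock In {\em Proceedings of the International Congress of Mathematicians, Amsterdam 1954}.

\end{thebibliography}

\end{document}
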